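\documentclass{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{claim}[tw]{Claim}
\theoremstyle{remark}
\newtheorem{uwgi}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lrc}{\ell_{\mathrm{rc}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cat}{{}^\frown}

\title{Kadec norms on products and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for an arbitrary family of compact spaces $K_i$, the space
$C(\prod_iK_i)$ has a pointwise Kadec renorming if and only if every $C(K_i)$
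has one. The same is true of Kadec renormings for the weak topology and of
countable covers by sets of small local diameter. The proof also applies to
injective tensor products. In the opposite direction, we construct a scattered
compact space $K$ such that $C(K)$ is an extension of $c_0(\Gamma)$ by a space
with a Kadec norm, but has no Kadec renorming. Thus Kadec renormability is not a
three-space property, and it does not follow from the existence of a countable
cover by sets of small local diameter.
\end{abstract}

\section{Introduction}

Suppose that a real Banach space $X$ carries a linear topology $\tau$ coarser
than its norm topology. A norm on $X$ is \emph{$\tau$-Kadec} when the two
topologies agree on its unit sphere, and \emph{Kadec} when this holds for the
weak topology. It has the \emph{Kadec-Klee property} when weak and norm
convergence agree for sequences in the sphere. For $X=C(K)$, with $K$ compact
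Hausdorff, the main case of interest is the pointwise topology $\tau_p$. A
$\tau_p$-Kadec norm is Kadec, and a Kadec norm has the Kadec-Klee property.

A closely related notion is due to Jayne, Namioka and Rogers \cite{JNR1}. The
pair $(X,\tau)$ is \emph{norm-SLD}, or has a \emph{countable cover by sets of
small local diameter}, if there are sets $A_n\subseteq X$, $n\in\omega$, such
that for all $x\in X$ and $\eps>0$ we have $x\in U\cap A_n\subseteq B(x,\eps)$
for some $n$ and some $U\in\tau$. By a theorem of Raja \cite{Ra}, $X$ has a
$\tau$-Kadec renorming exactly when the sets $A_n$ can be chosen convex.

Haydon, Jayne, Namioka and Rogers \cite{HJNR} found a $\tau_p$-Kadec renorming of
$C(K)$ for every compact linearly ordered $K$. Burke, Kubi\'s and
Todor\v{c}evi\'c \cite{BKT} extended this to all products of such spaces. They
also treated $C(K_1\times K_2)$ when $C(K_1)$ has a $\tau_p$-Kadec renorming and
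$K_2$ is built from metrizable compacta by continuous inverse limits of
retractions, and they asked whether it is enough that both $C(K_1)$ and $C(K_2)$
have such renormings. The corresponding statement for pointwise lower
semi-continuous locally uniformly rotund (LUR) norms is a theorem of Ribarska and
Babev \cite{RB}. Ribarska \cite{Ri} proved that $C(K_1\times K_2)$ is norm-SLD
for $\tau_p$ if $C(K_1)$ has a $\tau_p$-Kadec renorming and $C(K_2)$ is norm-SLD
for $\tau_p$.

We answer the question of \cite{BKT} positively, for any number of factors:
$C(\prod_iK_i)$ has a $\tau_p$-Kadec renorming if and only if each $C(K_i)$ does
(Theorem~\ref{products}). The same holds for the weak topology. It also holds for
the norm-SLD property, so the Kadec hypothesis in Ribarska's theorem is not
needed. The case of two factors comes from a result about functions of two
variables, which shows as well that Kadec renormability passes from $X$ and $Y$
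to their injective tensor product (Corollary~\ref{tensor}).

It is natural to hope for more, namely that every norm-SLD space has a Kadec
renorming. This problem is stated in \cite{BKT} and \cite{KMT}. It is part of the
conjecture, recorded and verified for spaces of functions on trees by Haydon
\cite{Ha}, that every $\sigma$-fragmentable Banach space has a Kadec renorming.
The known substitutes for a Kadec norm on a norm-SLD space are a homogeneous
function which need not be convex \cite{Ra} and an $F$-norm \cite{FOOR}. A third
question raised in \cite{BKT} is the three-space problem: if a closed subspace
$Y$ of $X$ and the quotient $X/Y$ have Kadec renormings, must $X$ have one? By
\cite[Theorem~5.4]{BKT} it must if $X/Y$ has an LUR renorming. We show that both
problems have negative answers. There is a scattered compact space $K$ such that
$C(K)$ is norm-SLD, contains a copy of $c_0(\Gamma)$ with Kadec renormable
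quotient, and has no equivalent norm with the Kadec-Klee property
(Theorem~\ref{example}).

Throughout, $B_X$ is the closed unit ball of $X$, $B(x,\eps)$ is the open ball
about $x$, and lsc stands for lower semi-continuous. If $D$ is dense in $K$, then
$\tau_p(D)$ is the topology on $C(K)$ of pointwise convergence on $D$. Results of
\cite{BKT} are numbered as in the arXiv version.

\section{Preliminaries}

By a \emph{function space on} a nonempty set $S$ we mean a closed subspace $X$ of
$\ell_\infty(S)$, with the supremum norm $\norm\cdot$ and the topology $\tau_p$
of pointwise convergence on $S$. For example, $C(K)$ is a function space on any
dense subset of $K$. Every Banach space $X$ is a function space on $B_{X^*}$, and
then $\tau_p$ is the weak topology. If $X$ is a function space on $S$, then $X^k$
is one on the disjoint union of $k$ copies of $S$. Closed balls in a function
space are $\tau_p$-closed. Below, ``lsc'' and ``norm-SLD'' refer to $\tau_p$
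unless we say otherwise, while ``Lipschitz'' and ``compact'' refer to the norm.

A family $\mathcal F$ of real functions on $X$ \emph{controls the norm} if
$\norm{x_\al-x}\to0$ for every net such that $x_\al\to x$ pointwise and
$\phi(x_\al)\to\phi(x)$ for all $\phi\in\mathcal F$. A \emph{Kadec function} is a
nonnegative Lipschitz lsc function $\phi$ such that $\{\phi\}$ controls the norm.
Since $\phi$ is lsc, for all $x\in X$ and $\eps>0$ there are then a $\tau_p$-open
$U\ni x$ and $\delta>0$ such that
\begin{equation}\label{local}
y\in U\ \text{ and }\ \phi(y)<\phi(x)+\delta\quad\Longrightarrow\quad
\norm{y-x}<\eps .
\end{equation}
A $\tau_p$-Kadec norm is lsc \cite[Proposition~2.2]{BKT}. Normalizing nets, we
see that an equivalent norm is $\tau_p$-Kadec if and only if it is a Kadec
function.

The next two statements are standard; compare \cite[Section~2]{BKT}.

\begin{prop}\label{sums}
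Let $\phi$ be the sum, assumed finite, of countably many nonnegative lsc
functions $\phi_n$. If $x_\al\to x$ pointwise and
$\limsup\phi(x_\al)\le\phi(x)$, then $\phi_n(x_\al)\to\phi_n(x)$ for every $n$.
\end{prop}

\begin{proof}
The function $\phi-\phi_n$ is lsc, so $\limsup\phi_n(x_\al)\le\phi_n(x)$. The
opposite inequality for $\liminf$ holds because $\phi_n$ is lsc.
\end{proof}

\begin{wn}\label{countable}
If countably many nonnegative Lipschitz lsc functions $\phi_n$ control the norm
of $X$, then $X$ has a Kadec function. If they are seminorms, then $X$ has a
$\tau_p$-Kadec renorming.
\end{wn}

\begin{proof}
Take $\norm\cdot+\sum_nc_n\phi_n$, where $c_n>0$ and
$c_n(\phi_n(0)+\operatorname{Lip}\phi_n)\le2^{-n}$.
\end{proof}

We also need a variant of Raja's description \cite{Ra} of the norm-SLD property.

\begin{prop}\label{sld}
For a function space $X$ on $S$ the following are equivalent.
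\begin{enumerate}
\item[{\rm(i)}] $X$ is norm-SLD.
\item[{\rm(ii)}] $X$ has a Kadec function.
\item[{\rm(iii)}] Some countable family of real functions controls the norm of
$X$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). We may take the sets $A_n$ nonempty and bounded. The
pointwise closure $\overline{A_n}$ in $\ell_\infty(S)$ is then pointwise compact.
So the distance $\phi_n(x)=\dist(x,\overline{A_n})$ is attained, and $\phi_n$ is
Lipschitz and lsc. Suppose that $x_\al\to x$ pointwise and
$\phi_n(x_\al)\to\phi_n(x)$ for all $n$. Given $\eps>0$, choose $n$ and a
pointwise open $U\subseteq\ell_\infty(S)$ with
$x\in U\cap A_n\subseteq B(x,\eps)$. Every point of $U\cap\overline{A_n}$ is
within $\eps$ of $x$. As $\phi_n(x)=0$, there are $y_\al\in\overline{A_n}$ with
$\norm{x_\al-y_\al}\to0$. Eventually $y_\al\in U$, so
$\limsup\norm{x_\al-x}\le\eps$. Now apply Corollary~\ref{countable}.

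(ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i), note that the
topology generated by $\tau_p$ and the given functions contains the norm
topology. So we can take for the $A_n$ the finite intersections of preimages,
under these functions, of open intervals with rational endpoints.
\end{proof}

\section{Products of two spaces}

The aim of this section is Theorem~\ref{two}, which renorms spaces of functions
$F(s,t)$ of two variables. We do not try to make the sections $F_\al(\cdot,t)$ of
a net converge in norm. We only force them to stay near a finite set. When this
is done in both variables, pointwise convergence becomes uniform.

The first lemma says that the summands in an almost additive splitting of a
vector lie near a finite set. It is related to the arguments about points of
continuity in \cite{LLT}.

\begin{lm}\label{faces}
Let $N$ be an equivalent $\tau_p$-Kadec norm on a function space $E$ on $S$, let
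$e\in E$ and let $\eps>0$. There are a $\tau_p$-open $U\ni e$, a number
$\delta>0$ and a finite set $A_0\subseteq E$ such that for all $a,b\in E$,
\[
a+b\in U\ \text{ and }\ N(a)+N(b)<N(e)+\delta\quad\Longrightarrow\quad
\dist(a,A_0)<\eps .
\]
\end{lm}

\begin{proof}
By \eqref{local} there are a finite $S_0\subseteq S$ and $\delta>0$ such that
$\norm{y-e}<\eps/2$ whenever $|y-e|<2\delta$ on $S_0$ and $N(y)<N(e)+2\delta$.
Put $U=\{y:|y-e|<\delta\text{ on }S_0\}$. Let $A$ be the set of all $a$ for which
some $b$ satisfies the two conditions on the left. Since $A$ is bounded, it
splits into finitely many pieces such that any $a,a'$ in the same piece satisfy
$|a-a'|<\delta$ on $S_0$ and $|N(a)-N(a')|<\delta$.

Take such $a,a'$, and let $b$ witness that $a\in A$. Both $a+b$ and $a'+b$ differ
from $e$ by less than $2\delta$ on $S_0$, and both have $N$-norm less than
$N(e)+2\delta$. Hence both lie in $B(e,\eps/2)$, and $\norm{a-a'}<\eps$. Let
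$A_0$ consist of one point from each piece.
\end{proof}

We would like to penalize a vector $h$ by its distance from given vectors
$x_1,\dots,x_k$. That distance is not a convex function of $(x_1,\dots,x_k,h)$.
The next lemma shows that enough of the penalty survives convexification.

\begin{lm}\label{step}
Let $X$ be a function space and let $N$ be a Kadec function on $X^k$. There are
Lipschitz lsc functions $N^\eta$ on $X^k\times X$, $\eta>0$, with the following
properties.
\begin{enumerate}
\item[{\rm(a)}] $N(x)\le N^\eta(x,h)\le N(x)+\eta\min_{j\le k}\norm{h-x_j}$ for
all $x=(x_1,\dots,x_k)$ and $h$.
\item[{\rm(b)}] Let $x\in X^k$ and $\eps>0$. For every sufficiently small $\eta$
there are a $\tau_p$-open $V\ni x$ and a finite $H\subseteq X$ such that
\[
y\in V\ \text{ and }\ N^\eta(y,h)<N(x)+\eta\eps\quad\Longrightarrow\quad
\dist(h,H)\le3\eps .
\]
\item[{\rm(c)}] If $N$ is an equivalent norm, then each $N^\eta$ is a seminorm.
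\end{enumerate}
\end{lm}

\begin{proof}
\emph{Case 1: $N$ is an equivalent norm.} Define
\[
M(x,h)=\inf\Bigl\{\sum_{j=1}^kN(a^j)+\eta\Bigl\|h-\sum_{j=1}^ka^j_j\Bigr\| :\
a^1,\dots,a^k\in X^k,\ \sum_{j=1}^ka^j=x\Bigr\},
\]
where $a^j_j\in X$ is the $j$-th coordinate of $a^j$. Then $M$ is a seminorm and
satisfies (a). The lower estimate is the triangle inequality, and the upper one
is obtained by letting one $a^j$ equal $x$ and the others $0$. Let $N^\eta$ be
the lsc envelope of $M$, that is, $N^\eta(p)=\sup_O\inf_OM$, where $O$ runs over
the $\tau_p$-neighborhoods of $p$. As $\tau_p$ is a linear topology, $N^\eta$ is
a seminorm. It satisfies (a) because $N$ is lsc. In particular it is bounded,
hence Lipschitz.

To prove (b), apply Lemma~\ref{faces} to $E=X^k$, $e=x$ and $\eps/k$, obtaining
$U$, $\delta$ and $A_0$. For $\eta\le\delta/\eps$ put
\begin{equation}\label{V}
V=\{y\in U:N(y)>N(x)-\eta\eps\},
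\end{equation}
which is a $\tau_p$-open set containing $x$, and let
$H=\{\sum_jc^j_j:c^1,\dots,c^k\in A_0\}$. Suppose first that $y\in V$ and
$M(y,h)<N(x)+\eta\eps$. Choose a decomposition $y=\sum_ja^j$ which witnesses this
inequality. Then $\sum_jN(a^j)<N(x)+\delta$, so Lemma~\ref{faces}, with
$b=\sum_{i\ne j}a^i$, gives $\dist(a^j,A_0)<\eps/k$ for each $j$. On the other
hand $\sum_jN(a^j)\ge N(y)>N(x)-\eta\eps$, so $\norm{h-\sum_ja^j_j}<2\eps$. Thus
$\dist(h,H)\le3\eps$.

Now suppose only that $y\in V$ and $N^\eta(y,h)<N(x)+\eta\eps$. For every
$\tau_p$-neighborhood $O$ of $h$, the set $V\times O$ contains a point at which
$M<N(x)+\eta\eps$. So $h$ lies in the $\tau_p$-closure of
$\{h':\dist(h',H)\le3\eps\}$. This set is a finite union of closed balls, hence
$\tau_p$-closed.

\emph{Case 2: $N$ is not an equivalent norm.} Let $N^\eta$ be the right-hand side
of (a); it is Lipschitz and lsc. Take $U$ and $\delta$ from \eqref{local} for
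$N$, $x$ and $\eps$. For $\eta\le\delta/\eps$ define $V$ by \eqref{V}, and let
$H=\{x_1,\dots,x_k\}$. If $y\in V$ and $N^\eta(y,h)<N(x)+\eta\eps$, then
$\norm{y-x}<\eps$ and $\min_j\norm{h-y_j}<2\eps$. Hence $\dist(h,H)\le3\eps$.
\end{proof}

Given a function space $X$ on $S$ and a nonempty set $T$, let $\lrc(T,X)$ be the
space of maps $F\colon T\to X$ with relatively compact range. It is a function
space on $S\times T$. In the next proof we use an increasing sequence of suprema,
one of whose increments must be small. The variations $v_m$ are used in a similar
way in \cite[Section~3]{BKT}; here no order on $T$ is available.

\begin{prop}\label{collective}
Let $\phi$ be a Kadec function on $X$. There is a countable family $\mathcal F$
of nonnegative Lipschitz lsc functions on $\lrc(T,X)$ with the following
property. If $F_\al\to F$ pointwise and $\Phi(F_\al)\to\Phi(F)$ for all
$\Phi\in\mathcal F$, then for every $\eps>0$ there is a finite $H\subseteq X$
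such that
\[
\sup_{t\in T}\dist(F_\al(t),H)\le3\eps\qquad\text{for all sufficiently large }\al.
\]
If $\phi$ is an equivalent norm, then the members of $\mathcal F$ are seminorms.
\end{prop}

\begin{proof}
For each finite sequence $\sigma=(\eta_1,\dots,\eta_{k-1})$ of positive rationals
we define a function $N_\sigma$ on $X^k$. Let $N_\emptyset=\phi$ and, using
Lemma~\ref{step},
\[
N_{\sigma\cat\eta}(x,h)=(N_\sigma)^\eta(x,h)
+\eta^2\bigl(\phi(x_1)+\dots+\phi(x_k)+\phi(h)\bigr).
\]
By Proposition~\ref{sums} and induction, each $N_\sigma$ is a Kadec function, and
it is an equivalent norm if $\phi$ is. Let $\mathcal F$ consist of the functions
\[
\Phi_\sigma(F)=\sup\{N_\sigma(F(t_1),\dots,F(t_k)):t_1,\dots,t_k\in T\}.
\]
They are Lipschitz and lsc, and they are seminorms if $\phi$ is an equivalent
norm.

Fix $F_\al$, $F$ and $\eps$ as in the statement, and let $Q$ be the norm closure
of $F(T)$. Since $Q$ is compact, there is $n\ge2$ such that every sequence of $n$
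points of $Q$ has two terms at distance less than $\eps/4$. Put
\[
R=\eps+\diam Q+n\max_Q\phi,\qquad\theta=\frac{\eps}{12R},\qquad\eta_0=1 .
\]
We choose positive rationals $\eta_1,\dots,\eta_{n-1}$ one at a time. Once
$\sigma=(\eta_1,\dots,\eta_{k-1})$ is known, write $N_k=N_\sigma$ and
$\Phi_k=\Phi_\sigma$, and pick $x^k\in Q^k$ at which $N_k$ attains its maximum
$v_k$ on $Q^k$. Note that $v_k=\Phi_k(F)$. If $k<n$, choose
$\eta_k\le\theta\eta_{k-1}$ so small that Lemma~\ref{step}(b) applies to $N_k$,
$x^k$, $\eps$ and $\eta_k$. Call the resulting sets $V_k$ and $H_k$.

\begin{claim}\label{gap}
There is $k<n$ such that $v_{k+1}\le v_k+\eta_k\eps/2$.
\end{claim}

\begin{proof}
Let $i<n$, $y\in Q^i$ and $h\in Q$. Since $\eta_i\le\theta<1$,
Lemma~\ref{step}(a) gives
\begin{align}
N_i(y)\le N_{i+1}(y,h)&\le N_i(y)+\eta_iR,\label{crude}\\
N_{i+1}(y,h)&\le N_i(y)+\eta_i\bigl(\min_{j\le i}\norm{h-y_j}+\theta R\bigr).
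\label{fine}
\end{align}
In particular $v_1\le\dots\le v_n$. Write $x^n=(z_1,\dots,z_n)$. By the choice of
$n$, there are $j\le k<n$ with $\norm{z_{k+1}-z_j}<\eps/4$. Also
$\sum_{k<i<n}\eta_i\le2\theta\eta_k$. Using \eqref{crude} for $i>k$ and
\eqref{fine} for $i=k$, we get
\begin{align*}
v_{k+1}\le v_n=N_n(z_1,\dots,z_n)
&\le N_{k+1}(z_1,\dots,z_{k+1})+2\theta\eta_kR\\
&\le v_k+\eta_k(\eps/4+3\theta R)=v_k+\eta_k\eps/2.\qedhere
\end{align*}
\end{proof}

Fix $k$ as in the claim. The set $V_k$ is norm open and contains $x^k$, so there
are $t_1,\dots,t_k\in T$ with $(F(t_1),\dots,F(t_k))\in V_k$. For all large $\al$
we have $y_\al:=(F_\al(t_1),\dots,F_\al(t_k))\in V_k$ and
$\Phi_{k+1}(F_\al)<v_{k+1}+\eta_k\eps/2$. For these $\al$ and every $t\in T$,
\[
(N_k)^{\eta_k}(y_\al,F_\al(t))\le N_{k+1}(y_\al,F_\al(t))\le\Phi_{k+1}(F_\al)
<N_k(x^k)+\eta_k\eps .
\]
By Lemma~\ref{step}(b), $\dist(F_\al(t),H_k)\le3\eps$.
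\end{proof}

The remaining step is the argument behind Palmer's criterion \cite{Pa} for total
boundedness of a set of compact operators.

\begin{tw}\label{two}
Let $X$, $Y$ and $W$ be function spaces on $S$, $T$ and $S\times T$ respectively.
Assume that for each $F\in W$ the sets $\{F(\cdot,t):t\in T\}$ and
$\{F(s,\cdot):s\in S\}$ are relatively compact subsets of $X$ and of $Y$
respectively.
\begin{enumerate}
\item[{\rm(a)}] If $X$ and $Y$ have $\tau_p$-Kadec renormings, then so does $W$.
\item[{\rm(b)}] If $X$ and $Y$ are norm-SLD, then so is $W$.
\end{enumerate}
\end{tw}

\begin{proof}
Choose Kadec functions on $X$ and $Y$, which in case (a) we take to be equivalent
norms. We can regard $W$ as a subspace both of $\lrc(T,X)$ and of $\lrc(S,Y)$.
Let $\mathcal F$ be the union of the two families given by
Proposition~\ref{collective}, restricted to $W$. By Corollary~\ref{countable} and
Proposition~\ref{sld}, it suffices to show that $\mathcal F$ controls the norm.

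Let $F_\al\to F$ pointwise, with $\Phi(F_\al)\to\Phi(F)$ for all
$\Phi\in\mathcal F$, and let $\eps>0$. There are finite sets $H\subseteq X$ and
$H'\subseteq Y$ such that, for large $\al$, each $F_\al(\cdot,t)$ is within
$3\eps$ of $H$ and each $F_\al(s,\cdot)$ is within $3\eps$ of $H'$. Partition $S$
into finitely many sets $S_i$ on which all members of $H$ have oscillation at
most $\eps$. Partition $T$ into sets $T_j$ in the same way, using $H'$.

For large $\al$, moving one variable within its piece changes $F_\al$ by at most
$7\eps$. So $F_\al$ has oscillation at most $14\eps$ on each $S_i\times T_j$, and
the same is true of the pointwise limit $F$. Comparing $F_\al$ with $F$ at one
point of each of these finitely many rectangles, we obtain
$\limsup\norm{F_\al-F}\le28\eps$.
\end{proof}

\begin{wn}\label{tensor}
Let $X$ and $Y$ be Banach spaces. If $X$ and $Y$ have Kadec renormings, then so
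does $X\widehat\otimes_\eps Y$. If $X^*$ and $Y$ have Kadec renormings, then so
does the space of compact operators from $X$ to $Y$. Both statements also hold
for the property of being norm-SLD in the weak topology.
\end{wn}

\begin{proof}
Regard $X\widehat\otimes_\eps Y$ as a function space on $B_{X^*}\times B_{Y^*}$.
The hypothesis of Theorem~\ref{two} holds for finite tensors and passes to
uniform limits. A compact operator $A$ is identified with the function
$(x^{**},y^*)\mapsto x^{**}(A^*y^*)$ on $B_{X^{**}}\times B_{Y^*}$. Its sections
form the relatively compact sets $A^*(B_{Y^*})\subseteq X^*$ and
$A^{**}(B_{X^{**}})\subseteq Y$. In both cases $\tau_p$ is coarser than the weak
topology, so Theorem~\ref{two} gives the result.
\end{proof}

\section{Arbitrary products}

We can now prove the product theorem in full. For the pointwise topology, the
passage from finite to infinite products is \cite[Corollary~4.8]{BKT}; see
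\cite{JNR2} for earlier results of this type. We give a direct argument, modeled
on \cite[Lemma~4.1]{BKT}, which covers all our cases at once.

\begin{tw}\label{products}
Let $K=\prod_{i\in I}K_i$ be a product of nonempty compact spaces. Let $D_i$ be
dense in $K_i$, and put $D=\prod_{i\in I}D_i$.
\begin{enumerate}
\item[{\rm(a)}] $C(K)$ has a $\tau_p(D)$-Kadec renorming if and only if each
$C(K_i)$ has a $\tau_p(D_i)$-Kadec renorming. In particular, $C(K)$ has a
$\tau_p$-Kadec renorming if and only if each $C(K_i)$ has one.
\item[{\rm(b)}] $C(K)$ has a Kadec renorming if and only if each $C(K_i)$ has
one.
\item[{\rm(c)}] Both equivalences remain true when the existence of a Kadec
renorming is replaced by the norm-SLD property for the same topologies.
\end{enumerate}
\end{tw}

\begin{proof}
Let $\tau$ be $\tau_p(D)$ or the weak topology, as the case may be, and regard
$C(K)$ as a function space with pointwise topology $\tau$. For finite
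$J\subseteq I$ put $K_J=\prod_{i\in J}K_i$. Identify $C(K_J)$ with the subspace
of $C(K)$ consisting of the functions which depend only on the coordinates in
$J$. On this subspace $\tau$ induces $\tau_p(\prod_{i\in J}D_i)$ or the weak
topology, respectively. Our properties pass to subspaces, so the conditions on
the factors are necessary.

Assume that they hold. The sections of a continuous function on a product of two
compact spaces depend norm-continuously on the other variable, so they form
compact sets. Also $C(L\times L')=C(L)\widehat\otimes_\eps C(L')$ for compact $L$
and $L'$. By Theorem~\ref{two}, Corollary~\ref{tensor} and induction, each
$C(K_J)$ has a Kadec function $\phi_J$, which in (a) and (b) is an equivalent
norm. This finishes the proof if $I$ is finite, so let $I$ be infinite. After
rescaling, $\phi_J$ is $1$-Lipschitz and $\phi_J(0)\le1$.

Fix $d\in D$. Let $P_Jf(p)=f(p')$, where $p'$ agrees with $p$ on $J$ and with $d$
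off $J$. Then $P_J$ is a $(\tau,\tau)$-continuous projection of norm one onto
$C(K_J)$. For $i\in I$ define an lsc seminorm by
\[
o_i(f)=\sup\{|f(p)-f(q)|:p,q\in D\text{ and }p_j=q_j\text{ for all }j\ne i\}.
\]
By density, $o_i(f)=0$ if and only if $f$ does not depend on the $i$-th
coordinate. For $n\ge0$ and $m\ge1$ put
\[
\psi_{J,m}(f)=\sum_{i\in J}o_i(f)+\frac1m\bigl(\phi_J(P_Jf)+\norm{f-P_Jf}\bigr),
\qquad\Psi_{n,m}=\sup_{|J|=n}\psi_{J,m}.
\]
The functions $\Psi_{n,m}$ are nonnegative, Lipschitz and lsc, and in (a) and (b)
they are seminorms. It remains to show that they control the norm.

Let $f_\al\to f$ in $\tau$, with $\Psi_{n,m}(f_\al)\to\Psi_{n,m}(f)$ for all $n$
and $m$, and let $\eps>0$. By the Stone-Weierstrass theorem, $f$ is a uniform
limit of functions of finitely many coordinates. Hence
$(o_i(f))_{i\in I}\in c_0(I)$, and there is a finite $J_0$ such that
$\norm{f-P_Jf}<\eps$ for all finite $J\supseteq J_0$. Choose $c>0$ smaller than
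every nonzero $o_i(f)$ with $i\in J_0$. Let $J=\{i:o_i(f)>c\}$ and $n=|J|$. Since
$f$ does not depend on the coordinates in $J_0\setminus J$, we have
$P_Jf=P_{J\cup J_0}f$, so $\norm{f-P_Jf}<\eps$.

If $n>0$, then replacing $J$ by any other set of size $n$ lowers
$\sum_{i\in J}o_i(f)$ by at least $\min_{i\in J}o_i(f)-c>0$. The other term of
$\psi_{J,m}(f)$ lies between $0$ and $(1+3\norm f)/m$, whatever the finite set.
So $\Psi_{n,m}(f)=\psi_{J,m}(f)$ for a large $m$; this is trivial if $n=0$. It
follows that $\limsup\psi_{J,m}(f_\al)\le\psi_{J,m}(f)$. By
Proposition~\ref{sums},
\[
\phi_J(P_Jf_\al)\to\phi_J(P_Jf)\quad\text{and}\quad
\norm{f_\al-P_Jf_\al}\to\norm{f-P_Jf}<\eps .
\]
The first relation gives $\norm{P_Jf_\al-P_Jf}\to0$. Therefore
$\limsup\norm{f_\al-f}\le2\eps$.
\end{proof}

\begin{uwgi}
Theorem~\ref{products} reduces both product theorems of \cite{BKT} (Theorems~4.9
and 4.10(a) there) to their one-factor cases. It also allows factors of different
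kinds. For example, $C(K)$ has a $\tau_p$-Kadec renorming whenever $K$ is a
product of compact linearly ordered spaces, Valdivia compacta and one-point
compactifications of finitely branching Hausdorff trees. For the last kind of
factor, see the proof of Theorem~\ref{example}(a).
\end{uwgi}

\section{Failure of the three-space property}

In this section we add isolated points to a dyadic tree so as to destroy Kadec
renormability while keeping the norm-SLD property.

Let $\Upsilon=2^{<\omega_1}$ be the tree of all $0$-$1$ sequences of countable
length, ordered by end-extension $\preceq$. We write $|t|$ for the length of $t$
and $t\wedge u$ for the longest common initial segment of $t$ and $u$. Let
$\Upsilon_0$ be the set of nodes whose length is zero or a limit ordinal, and put
$\Gamma=\Upsilon_0\times\omega$. For $t\in\Upsilon_0$ and $s\in2^{<\omega}$ let
\[
v(t,s)=t\cat s\cat(1,0,0,0,\dots),
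\]
a node of length $|t|+\omega$. For fixed $t$, different sequences $s$ give
different, hence incomparable, nodes. For $u\in\Upsilon$ define
\[
U_u=\{r\in\Upsilon:r\preceq u\}\cup
\{(t,n)\in\Gamma:v(t,s)\preceq u\text{ for some }s\in2^n\}.
\]
Clearly $r\preceq u$ implies $U_r\subseteq U_u$. Let
$K=\Upsilon\cup\Gamma\cup\{\infty\}$, with the coarsest topology in which the
sets $U_u$ and the singletons of points of $\Gamma$ are clopen. Let
$L=K\setminus\Gamma$.

\begin{lm}\label{space}
The space $K$ is compact, Hausdorff and scattered. Its closed subspace $L$ is the
one-point compactification of $\Upsilon$, where $\Upsilon$ has the coarsest
topology making all sets $\{r:r\preceq u\}$ clopen.
\end{lm}

\begin{proof}
The generating sets separate points, so $K$ is Hausdorff. We claim that for all
$u,u'\in\Upsilon$, the set $(U_u\cap U_{u'})\setminus U_{u\wedge u'}$ has at most
one element. It is contained in $\Gamma$. If $(t,n)$ belongs to it, then
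$v(t,s)\preceq u$ and $v(t,s')\preceq u'$ for distinct $s,s'\in2^n$. So
$t\preceq u\wedge u'$ and $|u\wedge u'|<|t|+\omega$. These conditions determine
$t$, and then $u$ determines $s$ and $n$.

It follows that every neighborhood of $u$ contains all of $U_u$ except for a
finite set and finitely many sets $U_r$ with $r\prec u$. By induction on $|u|$,
each $U_u$ is compact. Every neighborhood of $\infty$ contains all of $K$ except
for a finite set and finitely many sets $U_u$, so $K$ is compact. The description
of $L$ is now immediate. Finally, the points of $\Gamma$ are isolated, $\Upsilon$
is open in $L$, and a minimal node of a subset of $\Upsilon$ is isolated in that
subset. Hence $K$ is scattered.
\end{proof}

The restriction map $\rho\colon C(K)\to C(L)$ is onto, and its kernel is
$c_0(\Gamma)$. Thus $C(K)/c_0(\Gamma)$ is isomorphic to $C(L)$.

\begin{tw}\label{example}
The spaces $K$ and $L$ have the following properties.
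\begin{enumerate}
\item[{\rm(a)}] Both $c_0(\Gamma)$ and $C(L)$ have $\tau_p$-Kadec renormings.
\item[{\rm(b)}] $C(K)$ is norm-SLD for the pointwise topology, and hence for the
weak topology.
\item[{\rm(c)}] No equivalent norm on $C(K)$ has the Kadec-Klee property.
\end{enumerate}
\end{tw}

Part (b) is an instance of a three-space theorem of Ribarska quoted in
\cite[Section~1]{BKT}; we include the short proof. The function $\mu$ used for
(c) is a convex version of the increasing functions which Haydon \cite{Ha}
associates with norms on spaces of functions on trees.

\begin{proof}
(a) Day's norm $|\cdot|_\Gamma$ on $c_0(\Gamma)$ is LUR \cite[Section~II.7]{DGZ}
and pointwise lsc, hence $\tau_p$-Kadec. Haydon proved that the space of
continuous functions vanishing at infinity on a finitely branching Hausdorff tree
has a Kadec renorming \cite[Introduction and Theorem~6.1]{Ha}. So
$C(L)\cong C_0(\Upsilon)\oplus\mathbb R$ has an equivalent Kadec norm
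$|\cdot|_L$. Since $L$ is scattered, $C(L)^*=\ell_1(L)$, and the weak and
pointwise topologies agree on bounded subsets of $C(L)$. Thus $|\cdot|_L$ is
$\tau_p$-Kadec.

(b) By the Bartle-Graves theorem \cite[VII, Lemma~3.2]{DGZ}, $\rho$ has a
norm-continuous right inverse $b$. Put $\phi_1(f)=|\rho f|_L$ and
$\phi_2(f)=|f-b(\rho f)|_\Gamma$. Suppose that $f_\al\to f$ pointwise and
$\phi_i(f_\al)\to\phi_i(f)$ for $i=1,2$. Then $\rho f_\al\to\rho f$ in norm, so
$b(\rho f_\al)\to b(\rho f)$ in norm. Hence $f_\al-b(\rho f_\al)\to f-b(\rho f)$
pointwise, and also in norm by the condition on $\phi_2$. So $\{\phi_1,\phi_2\}$
controls the norm, and Proposition~\ref{sld} applies.

(c) Let $N$ be an equivalent norm on $C(K)$. Write $x_u=\one_{U_u}$, and for
$t\in\Upsilon$ put
\[
C_t=\overline{\conv}\{x_u:u\succeq t\},\qquad\mu(t)=\inf\{N(f):f\in C_t\}.
\]
The function $\mu$ is bounded, and $t\preceq u$ implies $\mu(t)\le\mu(u)$. Choose
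nodes $t_0\preceq t_1\preceq\cdots$ with
$\mu(t_{k+1})\ge\sup_{u\succeq t_k}\mu(u)-2^{-k}$, and fix $t\in\Upsilon_0$
extending all of them. For $u\succeq t$ and every $k$ we have
$\mu(t)\le\mu(u)\le\mu(t)+2^{-k}$. So $\mu$ takes a constant value $m$ on
$\{u:u\succeq t\}$.

For $n\ge1$ and $s\in2^n$ choose $y_s\in\conv\{x_u:u\succeq v(t,s)\}$ with
$N(y_s)<m+2^{-n}$. Define
\[
w_n=2^{-n}\sum_{s\in2^n}y_s,\qquad
w=x_t+\sum_{j\ge1}2^{-j}\sum_{\sigma\in2^j}\one_{\{t\cat\sigma\}}.
\]
Then $w_n\in C_t$ and $N(w_n)<m+2^{-n}$. A node $u$ with an immediate predecessor
$u^-$ is isolated in $K$, because $U_u\setminus U_{u^-}=\{u\}$. The series
defining $w$ converges uniformly, so $w\in C(K)$.

\begin{claim}\label{averages}
For each $n\ge1$ we have $\norm{w_n-w-\one_{\{(t,n)\}}}\le2^{-n}$.
\end{claim}

\begin{proof}
Let $Z$ consist of the nodes $r\succ t$ and the pairs $(t',j)\in\Gamma$ with
$t'\succeq t$. If $u\succeq t$, then $x_u=x_t$ outside $Z$. This is clear at
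nodes and at $\infty$. If $(t',j)\in U_u\setminus Z$, then $t'\prec t$, so
$|t'|+\omega\le|t|$ and $(t',j)\in U_t$. Thus $w_n=w$ outside $Z$. On $Z$ we have
$x_t=0$, and there are three kinds of points.

At $t\cat\sigma$ with $\sigma\in2^j$ and $1\le j\le n$, the value of $y_s$ is $1$
if $s$ extends $\sigma$ and $0$ otherwise. So $w_n$ and $w$ both equal $2^{-j}$
there.

At $(t,j)$, the value of every $y_s$ with $s\in2^n$ is $1$ if $j=n$ and $0$
otherwise, while $w$ vanishes.

Any other point of $Z$ is either a node $r\succ t$ with $|r|>|t|+n$, or a pair
$(r,j)$ with $r$ such a node. At this point $y_s$ vanishes unless
$r\succeq t\cat s$, which holds for just one $s\in2^n$. So the values of $w_n$
and $w$ both lie in $[0,2^{-n}]$.
\end{proof}

The functions $\one_{\{(t,n)\}}$ form a weakly null sequence, so $w_n\to w$
weakly by the claim. Since $C_t$ is closed and convex, it contains $w$. Therefore
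\[
m\le N(w)\le\liminf_nN(w_n)\le\limsup_nN(w_n)\le m .
\]
So $N(w_n)\to N(w)$, and $N(w)>0$ because $w(t)=1$. However, $w_n-w$ takes the
value $1$ at $(t,n)$. The sequence $w_n/N(w_n)$ therefore converges to $w/N(w)$
weakly but not in norm.
\end{proof}

A Banach space which is norm-SLD for the weak topology is $\sigma$-fragmentable
\cite{JNR1}. So Theorem~\ref{example} has the following consequences.

\begin{wn}
\begin{enumerate}
\item[{\rm(a)}] Neither the existence of a Kadec renorming nor that of a
Kadec-Klee renorming is a three-space property. In
\cite[Theorem~5.4 and Corollary~5.8]{BKT}, the LUR norm on the quotient cannot be
replaced by a Kadec norm, even when the subspace is $c_0(\Gamma)$.
\item[{\rm(b)}] There is a norm-SLD, hence $\sigma$-fragmentable, Banach space
with no Kadec renorming. Convexity cannot be dropped from Raja's
characterization, either for the weak topology or for the pointwise topology of
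a space $C(K)$.
\end{enumerate}
\end{wn}

\begin{uwgi}
Our example does not decide whether every $\sigma$-fragmentable Banach space is
norm-SLD for its weak topology.
\end{uwgi}

\end{document}
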